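\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TS}{\mathbb{R}^{3\times3}_{{\rm sym},0}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Rey}{\mathfrak{R}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iT}{\iint_{\Omega_T}}
\DeclareMathOperator{\Div}{div}
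\DeclareMathOperator{\tr}{tr}

\title{Non-isothermal nematic flows with singular potential\\ and thermal coupling of up to linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional non-isothermal $Q$-tensor system of Feireisl, Rocca, Schimperna and Zarnescu with bounded transport coefficients. Their existence theorem requires the bulk potential to grow at most like the square root of the temperature. For the de Gennes coupling $\tr\QQ^2$ we obtain global weak solutions with local energy balance in the whole sublinear range, and for linear growth below an explicit slope. The linear result also holds for the Ball--Majumdar free energy, in which the temperature multiplies the singular potential. In a larger explicit range of slopes we obtain energy conserving weak solutions, and for every slope solutions with a Reynolds defect. The data need only have finite energy and entropy. For non-singular couplings the temperature becomes strictly positive at once and, in the absence of forcing, stays away from zero for all time.
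\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the existence of global solutions for a model of a heat conducting nematic liquid crystal. The unknowns are the velocity $\vu$, the order tensor $\QQ$ and the absolute temperature $\vt$. The model was derived by Feireisl, Rocca, Schimperna and Zarnescu \cite{FRSZ}. It combines Beris--Edwards hydrodynamics \cite{BE} with the singular potential $f$ of Ball and Majumdar \cite{BM}, which keeps the eigenvalues of $\QQ$ in $(-1/3,2/3)$.

The bulk potential in \cite{FRSZ} is $f(\QQ)-U(\vt)G(\QQ)$, with $G$ smooth. Global weak solutions are constructed there if $|U'(\vt)|\le c\vt^{-1/2}$ and the initial temperature is bounded and bounded away from zero. The growth condition excludes the two standard potentials, both affine in $\vt$:
\begin{equation}\label{laws}
 f(\QQ)+\lambda(\vt-\vt^*)\tr\QQ^2 \qquad\mbox{and}\qquad \lambda\vt f(\QQ)-\lambda_0\tr\QQ^2 .
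\end{equation}
The first has the temperature dependence of de Gennes \cite{dG}, and the second is the free energy of \cite{BM}. The same authors treated the second one in \cite{FRSZ2} after strengthening the other constitutive laws. There the conductivity grows like $\vt^k$ and the thermal energy like $\vt^l$, with $3k+2l>27$ and $3/2<l\le 6k/5$, and the rotational coefficient grows linearly. Unless the conductivity is also singular at $\vt=0$, the entropy inequality is obtained only after integration in space.

We keep the constitutive laws of \cite{FRSZ} and reach linear growth. The obstacle is the term $\vt\,\partial_tG(\QQ)$ in the heat equation, which is too large for the usual test functions $\vt^{\alpha-1}$ of \cite{BG}. We multiply the entropy inequality by $e^{\alpha s}$ instead, where $s$ is the full entropy. The time derivative of $\QQ$ then disappears, and a mixed term $\nabla\log\vt\cdot\nabla G(\QQ)$ takes its place. We absorb it by a weighted elliptic estimate for the molecular field, which is available when $e^{-G/\nu}$ is concave for some $\nu>0$. We show that $f$ has this property with $\nu=3/2$.

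Several ingredients have precedents. Nonlinear functions of the entropy are classical in gas dynamics \cite{Ha}. Winkler \cite{Wi} used a logarithmic refinement of the entropy in thermoviscoelasticity, where in three dimensions a defect measure remains if the heat capacity is constant. A Hessian bound for $f$ of the above type, without explicit constant, and its use in weighted estimates are due to \cite{FRSZ2}. The same inequality appears in the definition of barriers in \cite{NN}. For viscoelastic fluids a similar coupling has been treated with strengthened dissipation \cite{BBM} or with a bounded elastic modulus \cite{BLW}. Instantaneous positivity of the temperature on bounded time intervals is known for other models \cite{SSZ,Fr}.

\subsection{The free energy}

Let $\PP$ be the set of $\QQ\in\TS$ with all eigenvalues in $(-1/3,2/3)$. Note that $|\QQ|^2\le2/3$ on $\overline\PP$. Primes on functions of $\QQ$ denote derivatives within $\TS$, so that gradients are traceless. A function is \emph{isotropic} if it is invariant under $\QQ\mapsto R\QQ R^t$, $R\in SO(3)$. Up to an additive constant, the potential of \cite{BM} is the Legendre transform
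\begin{equation}\label{f}
 f(\QQ)=\sup_{\Lambda\in\TS}\Big(\Lambda:\QQ-\log\frac1{4\pi}\int_{S^2}e^{\Lambda\mathbf p\cdot\mathbf p}\,d\mathbf p\Big).
\end{equation}
It is convex, lower semicontinuous and isotropic. It is finite exactly on $\PP$ and smooth there, and $f\ge f(0)=0$; see \cite{BM,FRSZ2}. We consider the free energy
\[
 \mathcal F=\tfrac12|\nabla\QQ|^2+af(\QQ)+W(\QQ)+V(\vt)G(\QQ)-\vt\log\vt .
\]
The model of \cite{FRSZ} corresponds to $a=1$, $V=U(0)-U$ and $W=-U(0)G$. Throughout, $W\in C^2(\TS)$ and
\begin{equation}\label{V}
 V\in C^2[0,\infty),\quad V(0)=0,\quad V'\ge0\ge V'',\quad \lim_{\vt\to\infty}\vt V''(\vt)=0 .
\end{equation}
We write $\lambda=\lim_{\vt\to\infty}V'(\vt)$ for the asymptotic slope. We shall refer to the two conditions
\begin{gather}
 \lambda=0\quad\mbox{and}\quad |V''(\vt)|\le C(1+\vt)^{\beta-2},\label{beta}\\
 |G'(\QQ):\BA|^2\le\nu\,G''(\QQ)[\BA,\BA]\quad\mbox{for all }\QQ\in\PP,\ \BA\in\TS,\label{nu}
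\end{gather}
and we assume that one of the following holds.
\begin{itemize}
\item[(A)] $a=1$, $G\in C^2(\TS)$ is nonnegative and isotropic, and \eqref{beta} holds with $\beta<8/9$.
\item[(B)] $a=1$, $G\in C^2(\TS)$ is nonnegative and isotropic, and \eqref{nu} holds with some $\nu>0$.
\item[(C)] $a=0$, $G=f$ and $V(\vt)=\lambda\vt$ with $\lambda>0$. In this case we put $\nu=3/2$.
\end{itemize}
The growth allowed in \cite{FRSZ} is that of (A) with $\beta=1/2$. Condition \eqref{nu} holds for every uniformly convex $G$, and for $G=\tr\QQ^2$ with $\nu=4/3$. The potentials \eqref{laws} thus belong to (B) and (C).

\subsection{The evolutionary system}

Let $\Omega$ be the flat three-dimensional torus and $\Omega_T=(0,T)\times\Omega$. We use the conventions $(\nabla\vu)_{ij}=\partial_ju_i$ and $(\Div\sigma)_i=\partial_j\sigma_{ij}$. The symmetric and skew parts of $\nabla\vu$ are $\ep(\vu)$ and $\omega(\vu)$. With $\xi\in\mathbb R$ and $\MM=\QQ+\II/3$, set
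\begin{align*}
 \HH&=\Delta\QQ-af'(\QQ)-W'(\QQ)-V(\vt)G'(\QQ),\\
 \SSS(\nabla\vu,\QQ)&=(\xi\ep(\vu)+\omega(\vu))\MM+\MM(\xi\ep(\vu)-\omega(\vu))-2\xi\MM(\QQ:\nabla\vu),\\
 \Sigma(\QQ,\HH)&=2\xi(\HH:\QQ)\MM-\xi(\HH\MM+\MM\HH)+\QQ\HH-\HH\QQ,\\
 \sigma&=2\mu(\vt)\ep(\vu)+\Sigma(\QQ,\HH)-\nabla\QQ\odot\nabla\QQ .
\end{align*}
For solenoidal $\vu$ one has $\Sigma:\nabla\vu=-\HH:\SSS$. The thermal energy, total energy, entropy and dissipation are
\begin{gather*}
 w=\vt+(V-\vt V')G,\qquad E=\tfrac12|\vu|^2+\tfrac12|\nabla\QQ|^2+af+W+w,\\
 s=1+\log\vt-V'G,\qquad D=2\mu(\vt)|\ep(\vu)|^2+\Gamma(\vt)|\HH|^2 .
\end{gather*}
The heat capacity is $\cc=\partial_\vt w=\vt\partial_\vt s=1-\vt V''G\ge1$. The system of \cite{FRSZ} reads
\begin{gather}
 \Div\vu=0,\qquad\partial_t\vu+\Div(\vu\otimes\vu)+\nabla p=\Div\sigma+\vg,\label{mom}\\
 \dot\QQ:=\partial_t\QQ+\vu\cdot\nabla\QQ=\SSS(\nabla\vu,\QQ)+\Gamma(\vt)\HH,\label{Q}\\
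 \partial_tE+\Div\big((E+p)\vu-\sigma^t\vu-\nabla\QQ:\dot\QQ-\kappa(\vt)\nabla\vt\big)=\vg\cdot\vu,\label{en}\\
 \partial_ts+\Div\big(s\vu-\kappa(\vt)\nabla\log\vt\big)\ge D/\vt+\kappa(\vt)|\nabla\log\vt|^2 .\label{ent}
\end{gather}
The coefficients $\mu,\kappa,\Gamma$ are continuous on $[0,\infty)$ and lie between positive constants $\underline\mu\le\overline\mu$, $\underline\kappa\le\overline\kappa$, $\underline\Gamma\le\overline\Gamma$.

\section{Weak solutions and main results}

We assume that $\vg\in L^2(\Omega_T)$ for all $T$, and that
\begin{equation}\label{data}
 \vu_0\in L^2(\Omega),\quad\Div\vu_0=0,\quad\QQ_0\in W^{1,2}(\Omega;\TS),\quad f(\QQ_0),\ \vt_0,\ \log\vt_0\in L^1(\Omega).
\end{equation}
The corresponding values of $E$ and $s$ are $E_0$ and $s_0$. We abbreviate $L^p(0,T;X(\Omega))$ by $L^pX$. A relation containing $\partial_tz$ holds \emph{with initial value} $z_0$ if it holds for test functions $\varphi\in C_c^\infty([0,\infty)\times\Omega)$, with $\partial_tz$ read as $-\iint z\,\partial_t\varphi-\iO z_0\varphi(0)$. For inequalities we take $\varphi\ge0$.

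\subsection{Notions of solution}

All solutions satisfy $\Div\vu=0$ and, for some $r>1$ and all $T$,
\begin{gather*}
 \vu\in L^\infty L^2\cap L^rW^{1,r},\qquad \QQ\in L^\infty W^{1,2}\cap L^rW^{2,r},\qquad\partial_t\QQ,\ \HH\in L^1(\Omega_T),\\
 f(\QQ),\ \vt,\ \log\vt\in L^\infty L^1,\qquad s,\ \nabla\log\vt\in L^2(\Omega_T).
\end{gather*}
Such a triple is a \emph{dissipative solution} if the following conditions hold.
\begin{itemize}
\item Equation \eqref{Q} holds a.e., $\QQ(0)=\QQ_0$, and \eqref{ent} holds with initial value $s_0$.
\item There is a weakly measurable family $\Rey(t)$ of positive semidefinite matrix valued measures on $\Omega$ such that \eqref{mom}, with $\vu\otimes\vu+\Rey$ in place of $\vu\otimes\vu$, holds for solenoidal test functions with initial value $\vu_0$, and
\begin{equation}\label{glob}
 \iO E(t)+\frac12\tr\Rey(t)(\Omega)\le\iO E_0+\int_0^t\!\iO\vg\cdot\vu\quad\mbox{for a.e. }t>0 .
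\end{equation}
\end{itemize}
It is a \emph{weak solution} if $\Rey=0$ and \eqref{glob} is an equality. It is a \emph{weak solution with local energy balance} if, moreover, there is a pressure $p$ for which \eqref{mom} and \eqref{en} hold for all test functions, with integrable fluxes and initial values $\vu_0$, $E_0$.

The first notion goes back to \cite{DM} and the second follows \cite{FN}. The third, which originates in \cite{BFM}, is the formulation of \cite{FRSZ}. The initial temperature is prescribed through $E_0$ and $s_0$.

Even the first notion determines the classical system. Suppose that a dissipative solution is smooth, has $\vt>0$ and $\QQ\in\PP$, and attains the data. Let $\eta\ge0$ be the difference of the two sides of \eqref{ent}. Testing the three relations by $\vu$, $-\HH$ and $\vt$ and comparing with \eqref{glob} gives
\[
 \frac12\tr\Rey(t)(\Omega)+\int_0^t\!\iO\vt\eta\le C\int_0^t\tr\Rey(t')(\Omega)\,dt' .
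\]
Hence $\Rey=0$ and $\eta=0$.

\subsection{Main results}

Put $\gamma=0$ in case (A), $\gamma=\nu\lambda$ in cases (B) and (C), and
\[
 m=\inf_{0<\tau<4\underline\Gamma}\ \max_{\underline\kappa\le\kappa\le\overline\kappa}\frac{(\kappa+\tau)^2}{4\kappa\tau}\in[1,\infty).
\]

\begin{Theorem}\label{T1}
Assume \eqref{V}, \eqref{data} and one of {\rm(A)}, {\rm(B)}, {\rm(C)}. Then there is a dissipative solution on $(0,\infty)\times\Omega$ with the following properties.
\begin{itemize}
\item[\rm(i)] If $\gamma<6/(m+2)$, it is a weak solution.
\item[\rm(ii)] If $\gamma<6/(25m+5)$, in particular if $\lambda=0$, it is a weak solution with local energy balance.
\item[\rm(iii)] In case {\rm(A)}, and in case {\rm(B)} if \eqref{beta} holds with some $\beta<1$, we have $\nabla\vu,\HH\in L^2(\Omega_T)$ and $\nabla\vt\in L^q(\Omega_T)$ for all $q<5/4$. Moreover $\QQ\in L^2W^{2,2}$, provided that $\beta<5/6$ in case {\rm(A)}.
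\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T2}
In cases {\rm(A)} and {\rm(B)}, for every value of $\gamma$, the solution of Theorem \ref{T1} satisfies
\begin{equation}\label{low}
 \vt(t,x)\ge\exp\big(-C(1+t^{-3/2})\big)\quad\mbox{a.e. in }\Omega_T,
\end{equation}
where $C$ depends on $T$ only through an upper bound for $\|\vg\|_{L^1L^2}$. If $\vt_0\ge\underline\vt>0$, then also $\vt\ge\vt_\flat(t)>0$, where
\begin{equation}\label{ode}
 \vt_\flat'=-C_0V(\vt_\flat)^2,\qquad\vt_\flat(0)=\underline\vt,
\end{equation}
and $C_0$ depends only on $G$, $\xi$, $\underline\mu$ and $\overline\Gamma$.
\end{Theorem}

The conditions on $\gamma$ involve neither the data nor $\mu$, $\xi$, $W$. If $\kappa$ is a constant not exceeding $4\underline\Gamma$, then $m=1$, and for the potentials \eqref{laws} the conditions read as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & dissipative & weak & local energy balance\\\hline
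de Gennes & all $\lambda$ & $\lambda<3/2$ & $\lambda<3/20$\\
Ball--Majumdar & all $\lambda$ & $\lambda<4/3$ & $\lambda<2/15$
\end{tabular}
\end{center}
In particular, both models have global weak solutions when all constants equal one. If the caloric term in $\mathcal F$ is $-c_v\vt\log\vt$, rescaling the temperature replaces $\lambda,\kappa$ by $\lambda/c_v,\kappa/c_v$. Thus (ii) applies to any slope once the constant $c_v$ is large enough.

\begin{Remark}
In \cite{FRSZ} the derivative $U'$ may blow up at zero, subject to $V\le2c\sqrt\vt$, while $\vt_0\ge\underline\vt>0$. This situation is also covered. Given $T$, put $\vt_T=\underline\vt\exp(-4c^2C_0T)$. Choose $\tilde V$ as in \eqref{V} with $\tilde V'\le V'$, and with equality on $[\vt_T,\infty)$. On that interval $V-\tilde V$ is a constant $c_1$. By \eqref{ode}, the solution for $\tilde V$ and $W+c_1G$ satisfies $\vt\ge\underline\vt\exp(-4c^2C_0t)$. It therefore solves the original problem on $(0,T)$ and obeys the lower bound of \cite{FRSZ}. In contrast with that bound, \eqref{low} does not decay when $\vg\in L^1(0,\infty;L^2)$.
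\end{Remark}

\begin{Remark}
We do not know whether $\Rey$ can be removed for large $\gamma$, and we do not claim that the two thresholds or the exponent $8/9$ are optimal. The defect comes only from the convective term. All other terms in \eqref{mom} and \eqref{Q} are identified for every $\gamma$. In case (C) we prove only that $\vt>0$ a.e.
\end{Remark}

\section{A priori bounds}

\subsection{Properties of the potentials}

\begin{Lemma}\label{Lf}
{\rm(a)} The function $f$ satisfies \eqref{nu} with $\nu=3/2$.

{\rm(b)} If $G$ satisfies \eqref{nu} and $G(0)=0$, then $e^{G/\nu}\le1+|G'|/\nu$ on $\PP$.

{\rm(c)} If $G\in C^1(\PP)$ is convex and isotropic, then $f':G'\ge0$ on $\PP$.
\end{Lemma}

\begin{proof}
(a) Let $\Lambda=f'(\QQ)$. By \eqref{f}, $f''(\QQ)$ is the inverse of the covariance of $\mathbf p\otimes\mathbf p-\II/3$ under the probability density proportional to $e^{\Lambda\mathbf p\cdot\mathbf p}$. By the Cauchy--Schwarz inequality it suffices to prove ${\rm Var}(\Lambda\mathbf p\cdot\mathbf p)\le3/2$.

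Let $z$ be the coordinate along a top eigenvector of $\Lambda$ and $\phi$ the azimuth, so that $d\mathbf p=dz\,d\phi$. Then $P:=\lambda_{\max}(\Lambda)-\Lambda\mathbf p\cdot\mathbf p=(1-z^2)y$ with $y=y(\phi)\ge0$. The variance is at most the mean of $(P-1)^2$. It is therefore enough to show, for each $y\ge0$, that
\[
 \int_0^1\Big(\frac32-(P-1)^2\Big)e^{yz^2}dz=\sum_{j\ge0}\frac{y^j}{j!\,(2j+1)}\Big(\frac12-\frac{4j}{(2j-1)(2j-3)}\Big)\ge0 .
\]
The identity follows by expanding the exponential. Only the coefficients with $j=2,3$ are negative. Those with $j=1,2,3,5,6$ are $\frac32$, $-\frac{13}{60}$, $-\frac1{140}$, $\frac{23}{166320}$, $\frac{17}{617760}$. For $y=7x$ these five terms add up to at least
\[
 y\,(1.5-1.55x-0.35x^2+0.33x^4+0.46x^5).
\]
This is nonnegative because $5x\le x^5+4$ and $2x^2\le x^4+1$.

(b) By \eqref{nu}, $e^{-G/\nu}$ is concave. Evaluating its tangent plane at $\QQ$ at the origin gives $1\le e^{-G/\nu}(1+G':\QQ/\nu)$, and $|\QQ|<1$.

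(c) We may take $\QQ={\rm diag}(q_i)$. By isotropy $G'(\QQ)={\rm diag}(g_i)$, and $g_i=g_j$ if $q_i=q_j$. Exchanging $q_i$ and $q_j$ does not change $G$, so convexity gives $(g_i-g_j)(q_i-q_j)\ge0$. The same holds for the entries $f_i$ of $f'(\QQ)$. Both gradients are traceless, whence $3f':G'=\sum_{i<j}(f_i-f_j)(g_i-g_j)\ge0$.
\end{proof}

\subsection{Truncated potentials}\label{trunc}

In cases (A) and (B) let $a_n=1$ and $G_n=G$. In case (C) let $a_n=1/n$ and $G_n(\QQ)=f((1-1/n)\QQ)$. This function is smooth near $\overline\PP$ and isotropic. It satisfies $0\le G_n\le f$, $G_n(0)=0$, and \eqref{nu} with $\nu=3/2$.

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Define
\[
 V_n(0)=0,\qquad V_n'(\vt)=V'(\vt)\,\chi\Big(\frac{\log\vt}{n(1+\max_{\overline\PP}G_n)}\Big),\qquad b_n=\frac{V_n}{1+\vt}.
\]
Then $V_n$ satisfies \eqref{V} and $V_n\le V$. It equals $V$ on $[0,e^n]$ and is constant for large $\vt$. Moreover
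\[
 \vt|V_n''|\le\vt|V''|+\frac{CV'}{n(1+\max G_n)},\qquad (1+\vt)(b_n-V_n')=\int_0^\vt y|V_n''(y)|\,dy-V_n' .
\]
It follows that $\cc_n$, $V_n'$ and $b_n$ are uniformly bounded, that $\vt\le w_n\le C\vt$, and that
\begin{equation}\label{asy}
 \cc_n\to1,\qquad V_n'-b_n\to0,\qquad\limsup b_n\le\lambda\qquad\mbox{as }\min\{n,\vt\}\to\infty,
\end{equation}
uniformly in $\QQ\in\PP$. Under \eqref{beta} we may assume $\beta\ge1/2$, and then
\begin{equation}\label{betan}
 V_n+(1+\vt)\big(V_n'+\cc_n-1\big)\le C(1+\vt)^\beta .
\end{equation}
Finally, let $\vt_{0,n}=\min\{n,\max\{\vt_0,1/n\}\}$. By dominated convergence, the corresponding initial energies and entropies converge to $E_0$ and $s_0$ in $L^1(\Omega)$.

\begin{Proposition}\label{P}
The problem with $a_n,V_n,G_n$ and data $\vu_0,\QQ_0,\vt_{0,n}$ has a global weak solution with local energy balance such that $\nabla\vu,\nabla^2\QQ,f'(\QQ)\in L^2(\Omega_T)$ for all $T$.
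\end{Proposition}

This is a variant of the theorem of \cite{FRSZ}. We prove it in Section \ref{approx}, because we need a general $W$ and the initial value in \eqref{ent}. In the rest of this section we estimate these solutions and \emph{omit the index $n$}. The numbers $\lambda$ and $\gamma$ keep their original meaning. Constants may depend on $T$ but not on $n$.

We shall use the following chain rule.

\begin{Lemma}\label{chain}
Let $z,\QQ\in L^2W^{1,2}$, $\vv,\mathbf F\in L^2(\Omega_T)$, $\Div\vv=0$, and $\partial_t\QQ,\eta\in L^1(\Omega_T)$. Suppose that $\partial_tz+\vv\cdot\nabla z-\Div\mathbf F\ge\eta$ with initial value $z_0\in L^1$. Let $\Phi(t,z,\QQ)$ be $C^1$ with bounded gradient, and let $\Phi_z$ be nonnegative and Lipschitz, on a closed convex set containing all the arguments. Then, with initial value $\Phi(0,z_0,\QQ(0))$,
\[
 (\partial_t+\vv\cdot\nabla)[\Phi(t,z,\QQ)]-\Div(\Phi_z\mathbf F)\ge\Phi_z\eta-\mathbf F\cdot\nabla\Phi_z+\Phi_\QQ:(\partial_t\QQ+\vv\cdot\nabla\QQ)+\Phi_t .
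\]
\end{Lemma}

\begin{proof}
For $t<0$ extend $z,\QQ$ by their initial values and $\vv,\mathbf F,\eta$ by zero. The inequality $\partial_tz\ge\Div\mathbf F+(\eta-\vv\cdot\nabla z)$ then holds across $t=0$, and the bracket is in $L^1$. Mollify it in $x$ and $t$, and multiply by $\Phi_z$ evaluated at the mollified arguments. Remove first the mollification in $t$, then that in $x$. In the last step the mollified $\mathbf F$ converges strongly in $L^2$ and $\nabla\Phi_z$ converges weakly in $L^2$. In the other terms a sequence convergent in $L^1$ is multiplied by a bounded, a.e. convergent one.
\end{proof}

\subsection{Energy and entropy bounds}

Write $X=\nabla\log\vt$ and $Y=\nabla[G(\QQ)]$, so that $\nabla s=\cc X-V'Y$. The energy equality and the integral of \eqref{ent} give
\begin{equation}\label{basic}
 \mathop{\rm ess\,sup}_{t<T}\iO\big(|\vu|^2+|\nabla\QQ|^2+af+\vt+|\log\vt|+V'G\big)+\iT\Big(\frac D\vt+|X|^2\Big)\le C .
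\end{equation}
Here $C$ depends on $T$ only through $\|\vg\|_{L^1L^2}$. For $\phi\ge0$ and $\alpha\in(0,1)$, the H\"older and Sobolev inequalities yield
\begin{equation}\label{HS}
 \iT\phi^{\alpha+2/3}\le C\|\phi\|_{L^\infty L^1}^{2/3}\|\phi^{\alpha/2}\|_{L^2W^{1,2}}^2 .
\end{equation}
The same inequality holds with $\alpha=2$ and shows that $\log\vt$ is bounded in $L^{8/3}(\Omega_T)$.

\subsection{Bounds based on the renormalized entropy}

Let $\alpha\in(0,1]$, $\vt_*\ge1$ and $K>1$. Put $s_*=1+\log\vt_*$ and
\begin{equation}\label{rho}
 \rho=\max\{1,e^{\alpha(s-s_*)}\},\qquad\rho_K=\min\{\rho,K\},\qquad\ha=\alpha\mathbf 1_{\{1<\rho<K\}} .
\end{equation}
Then $\nabla\rho_K=\ha\rho_K\nabla s$. On $\{\vt\le\vt_*\}$ we have $\rho=1$ and $\ha=0$. Also
\begin{equation}\label{rhob}
 \max\big\{1,\,C^{-1}(1+\vt)^\alpha e^{-\alpha V'G}\big\}\le\rho\le(1+\vt)^\alpha .
\end{equation}
Apply Lemma \ref{chain} to \eqref{ent}, with $\Phi(s)$ the primitive of $\rho_K$ that vanishes at zero. Since $|\Phi(s)|\le|s|+C(1+\vt)$, we obtain from \eqref{basic}, uniformly in $K$,
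\begin{equation}\label{ren}
 \iT\rho_K\Big(\frac D\vt+\kappa(1-\ha\cc)|X|^2+\ha\kappa V'X\cdot Y\Big)\le C .
\end{equation}
Call $\alpha\in(0,1)$ \emph{admissible} if
\begin{equation}\label{adm}
 m\alpha^2\gamma<(1-\alpha)(1-\alpha\gamma).
\end{equation}
As $m\ge1$, this implies $\alpha\gamma<1-\alpha$. All small $\alpha$ are admissible. There is an admissible $\alpha>1/3$ if $\gamma<6/(m+2)$, and an admissible $\alpha>5/6$ if $\gamma<6/(25m+5)$.

The next proposition is the main estimate of the paper.

\begin{Proposition}\label{key}
In cases {\rm(B)} and {\rm(C)} let $\alpha$ be admissible, and let $\rho$ be given by \eqref{rho} with $\vt_*$ large. In case {\rm(A)} let $\alpha=8/9$ and $\rho=(1+\vt)^\alpha$. Then, for all large $n$,
\begin{equation}\label{K}
 \iT\rho\Big(\frac D\vt+|X|^2+\frac{|VG'|^2}{1+\vt}\Big)+\iT|\nabla\sqrt\rho|^2\le C .
\end{equation}
\end{Proposition}

\begin{proof}[Proof in cases {\rm(B)} and {\rm(C)}]
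If $V\equiv0$ the claim follows at once from \eqref{ren}. Otherwise $b>0$, and we set
\[
 Z=\sqrt{b/\nu}\;Y,\qquad A=\frac{|\HH|}{\sqrt\vt},\qquad R=\frac{|VG'|}{\sqrt{1+\vt}} .
\]
For a.e. $t$, multiply the definition of $\HH$ by $\rho_Kb\,G'(\QQ)\in W^{1,2}\cap L^\infty$ and integrate by parts. By Lemma \ref{Lf}(c) the term containing $f'$ has a favourable sign. Using \eqref{nu} we get
\begin{equation}\label{ell}
 \iO\rho_K\Big(|Z|^2+\big(\ha b(\cc X-V'Y)+\vt b'X\big)\cdot Y+R^2-AR\Big)\le C\iO\frac{\rho_KR}{\sqrt{1+\vt}} .
\end{equation}
Since $\rho_K\le1+\vt$, the right hand side is at most $\epsilon\iO\rho_KR^2+C_\epsilon$ for every $\epsilon>0$.

By \eqref{adm} we can choose $\tau\in(0,4\underline\Gamma)$ such that
\begin{equation}\label{tau}
 \alpha^2\gamma(\kappa+\tau)^2<4\kappa\tau(1-\alpha)(1-\alpha\gamma)\quad\mbox{for all }\kappa\in[\underline\kappa,\overline\kappa].
\end{equation}
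Integrate \eqref{ell} in time, multiply by $\tau$ and add to \eqref{ren}. This gives
\begin{equation}\label{sum}
 \iT\rho_K\Big(\frac{2\mu|\ep(\vu)|^2}{\vt}+\big(\underline\Gamma A^2-\tau AR+\tau(1-\epsilon)R^2\big)+\mathcal B\Big)\le C_\epsilon,
\end{equation}
where
\[
 \mathcal B=\kappa(1-\ha\cc)|X|^2+\sqrt{\nu/b}\,\big(\ha\kappa V'+\ha\tau\cc b+\tau\vt b'\big)X\cdot Z+\tau(1-\ha\nu V')|Z|^2 .
\]
The form in $(A,R)$ is positive definite for small $\epsilon$, because $\tau<4\underline\Gamma$.

To estimate $\mathcal B$, note that $\vt b'=\vt(V'-b)/(1+\vt)$ and $0\le\vt V'\le V$. Hence $|\vt b'|\le b$ everywhere. For $\vt\ge1$ we have $V'\le2b$, and so
\[
 |\vt b'|/\sqrt b\le|V'-b|/\sqrt b\le|V'-b|^{1/2}.
\]
By \eqref{asy}, for large $n$ and $\vt$ the coefficients of $\mathcal B$ are therefore uniformly close to those of
\[
 \kappa(1-\ha)|X|^2+\ha(\kappa+\tau)\sqrt y\,X\cdot Z+\tau(1-\ha y)|Z|^2,\qquad y=\min\{\nu b,\gamma\}.
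\]
By \eqref{tau}, this form is positive definite uniformly in $\ha\in\{0,\alpha\}$, $y\in[0,\gamma]$ and $\kappa\in[\underline\kappa,\overline\kappa]$. We can thus fix $\vt_*$ so that $\mathcal B\ge c(|X|^2+|Z|^2)$ on $\{\vt>\vt_*\}$ for all large $n$.

On $\{\vt\le\vt_*\}$ we have $\rho_K=1$, $\ha=0$ and $\mathcal B\ge\frac\tau2|Z|^2-C|X|^2$. The last term is controlled by \eqref{basic}. Letting $K\to\infty$ in \eqref{sum}, we bound the first integral in \eqref{K} and also obtain
\begin{equation}\label{Z}
 \iT\rho\,b|Y|^2\le C .
\end{equation}
Finally, $|\nabla\sqrt{\rho_K}|^2\le C\rho(|X|^2+|Z|^2)$, since $V'\le2b$ where $\ha\ne0$.
\end{proof}

\begin{proof}[Proof in case {\rm(A)}]
We first use \eqref{ren} with an exponent $\alpha<1$ close to $1$. Take $\vt_*$ and $n$ so large that $\ha\cc\le(1+\alpha)/2$. As $G$ is bounded, the weight \eqref{rho} is comparable to $(1+\vt)^\alpha$. Young's inequality gives
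\[
 I:=\iT(1+\vt)^\alpha\Big(\frac D\vt+|X|^2\Big)\le C+C\iT(1+\vt)^\alpha|V'|^2|\nabla\QQ|^2 .
\]
In particular $I$ is finite, because the truncated $V'$ has compact support. Put $k=2\beta-\alpha\in(0,1)$ and $J=\iT(1+\vt)^k|\nabla\QQ|^2$. Then $I\le C(1+J)$ by \eqref{betan}.

Multiply the definition of $\HH$ by $\min\{(1+\vt)^k,K\}\QQ$. Use $f'(\QQ):\QQ\ge0$ and $|\QQ|<1$, and let $K\to\infty$. The result is
\[
 J\le C\iT(1+\vt)^k\big(|\HH|+(1+\vt)^\beta+|X|^2\big).
\]
Since $\beta<8/9$, for $\alpha$ close to $1$ we have
\[
 k<\alpha,\qquad k+\beta<\alpha+\tfrac23,\qquad 2k+1-\alpha<\alpha+\tfrac23 .
\]
Now $(1+\vt)^k|\HH|\le\epsilon(1+\vt)^{\alpha-1}|\HH|^2+C_\epsilon(1+\vt)^{2k+1-\alpha}$, and \eqref{HS} gives $\iT(1+\vt)^{\alpha+2/3}\le C(1+I)$. With Young's inequality and \eqref{basic} we find $J\le\epsilon I+C_\epsilon$ for every $\epsilon>0$. Consequently
\begin{equation}\label{IJ}
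 I+J+\iT\vt^{\alpha+2/3}\le C\quad\mbox{for each $\alpha<1$ close to $1$.}
\end{equation}
This implies \eqref{K} for $\rho=(1+\vt)^{8/9}$, because $\rho V^2/(1+\vt)\le C(1+\vt)^{2\beta-1/9}$ and $2\beta-1/9<5/3$.
\end{proof}

\subsection{Bounds in Lebesgue spaces}

Let $\alpha$ and $\rho$ be as in Proposition \ref{key}, so that \eqref{rhob} holds in all cases. Put
\[
 \zeta=\frac\rho{1+\vt}\le1,\qquad q=\max\Big\{1,\alpha+\frac23\Big\},\qquad r=\frac{2q}{q+1-\alpha}\in(q,2).
\]

\begin{Lemma}\label{Lz}
The function $\zeta^{-1/(1-\alpha)}$ is bounded in $L^q(\Omega_T)$, and so is $\vt$.
\end{Lemma}

\begin{proof}
The second claim follows from the first, as $1+\vt\le\zeta^{-1/(1-\alpha)}$. By \eqref{basic}, \eqref{HS} and \eqref{K}, $\rho^{1/\alpha}$ is bounded in $L^q(\Omega_T)$. By \eqref{rhob}, $\zeta^{-1/(1-\alpha)}\le C\rho^{1/\alpha}$ on any set where $V'G$ or $\vt$ is bounded. This leaves only the set $\{V'G>1,\ \vt>1\}$ in case (C).

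On that set $G>1/\lambda$, so $|G'|\ge ce^{G/\nu}$ by Lemma \ref{Lf}(b). Also $V\ge\vt V'\ge\vt/G$. Therefore
\[
 \zeta|VG'|^2\ge c\,\vt^{1+\alpha}G^{-2}e^{(2-\alpha\gamma)G/\nu},\qquad
 \zeta^{-q/(1-\alpha)}\le C\vt^q\exp\Big(\frac{\alpha\gamma q}{1-\alpha}\,\frac G\nu\Big).
\]
We have $q\le1+\alpha$ and $\alpha\gamma\big(1+\frac q{1-\alpha}\big)<1-\alpha+q\le2$. Hence $\zeta^{-q/(1-\alpha)}\le C\zeta|VG'|^2$ on this set, and \eqref{K} applies.
\end{proof}

We next separate $\Delta\QQ$ from the singular term. Write $-\Delta\QQ+af'(\QQ)=\mathbb F$, where $\mathbb F=-\HH-W'-VG'$. For $0<y<1$ let $f_y(\QQ)=f(y\QQ)$, and test by $a\zeta f_y'(\QQ)$. By Lemma \ref{Lf}(a),
\[
 -\iO\zeta\Delta\QQ:f_y'\ge\iO\Big(\frac23\zeta\,|\nabla[f_y(\QQ)]|^2+\nabla\zeta\cdot\nabla[f_y(\QQ)]\Big)\ge-\frac38\iO\frac{|\nabla\zeta|^2}\zeta .
\]
Since $f\ge0$ is convex and bounded near the origin, $|f'(\BA)|\le C(1+f'(\BA):\BA)$. Monotonicity along rays then gives $|f'(y\QQ)|\le C(1+|f'(\QQ)|)$. We may thus let $y\to1$ by dominated convergence, and we find
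\begin{equation}\label{sing}
 \iO\zeta|af'(\QQ)|^2\le\iO\zeta|\mathbb F|^2+\iO\frac{|\nabla\zeta|^2}{\zeta}.
\end{equation}
Here $|\nabla\zeta|^2/\zeta\le8|\nabla\sqrt\rho|^2+2|X|^2$. By \eqref{K}, the fields $\ep(\vu)$, $\HH$, $VG'$, $af'$ and $\Delta\QQ$ are therefore bounded in $L^2$ with weight $\zeta$.

We remove the weight by Lemma \ref{Lz} and H\"older's inequality, with $\frac1r=\frac12+\frac{1-\alpha}{2q}$. Korn's inequality, elliptic regularity and the inequality $\|\nabla\QQ\|_{2r}^2\le C\|\QQ\|_\infty\|\QQ\|_{W^{2,r}}$ then give
\begin{equation}\label{Lr}
 \big\||\nabla\vu|+|\nabla^2\QQ|+|\nabla\QQ|^2+|\HH|+|VG'|+|af'|\big\|_{L^r(\Omega_T)}\le C .
\end{equation}
If $\alpha>1/3$, then $r=6q/5$ and $L^\infty L^2\cap L^rW^{1,r}\subset L^{5r/3}(\Omega_T)=L^{2q}(\Omega_T)$. Moreover $0\le f\le|f'|$, $w\le C\vt$ and $|\nabla\vt|\le\sqrt\rho\,|X|\sqrt{\vt/\zeta}$. Hence
\begin{equation}\label{Lq}
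 \iT\big(|\vu|^{2q}+|E|^q+|\nabla\vt|^{3q/4}\big)\le C\qquad\mbox{if }\alpha>1/3 .
\end{equation}
Finally, for every $\alpha$ as above,
\begin{equation}\label{s}
 \|G(\QQ)\|_{L^{8/3}(\Omega_T)}+\|s\|_{L^{8/3}(\Omega_T)}\le C .
\end{equation}
Only case (C) needs an argument. There $V\ge\lambda\min\{\vt,1\}$, so Lemma \ref{Lf}(b) gives
\[
 G\le\nu\log(1+|VG'|)+\nu\log(1+1/V)\le\nu\log(1+|VG'|)+\nu|\log\vt|+C .
\]

\subsection{Bounds on the dissipation for sublinear couplings}\label{sub}

Assume the hypotheses of Theorem \ref{T1}(iii), and let $\alpha<1$ be close to $1$. In case (B) every such $\alpha$ is admissible. We claim that
\begin{equation}\label{aux}
 \iT\Big(\vt^{\alpha+2/3}+(1+\vt)^\alpha|X|^2+(1+\vt)^{2-\alpha}|V'Y|^2\Big)\le C .
\end{equation}
In case (A) this follows from \eqref{IJ} and \eqref{betan}. In case (B) only the last term is new. On $\{\vt\le1\}$ it is controlled by \eqref{basic}. On $\{\vt>1\}$ we have $(1+\vt)^{2-\alpha}|V'|^2\le C(1+\vt)^\alpha b$ once $2\alpha\ge1+\beta$, and \eqref{Z} applies.

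The first two terms in \eqref{aux} bound $\nabla\vt$ in every Lebesgue space with exponent below $5/4$. Next we use \eqref{ren} with exponent $1$ and let $K\to\infty$:
\[
 \iT D\le C+C\iT(1+\vt)\big((\cc-1)|X|^2+V'|X||Y|\big)\le C,
\]
by \eqref{betan} and \eqref{aux}. Thus $\nabla\vu$ and $\HH$ are bounded in $L^2(\Omega_T)$.

In case (A) with $\beta<5/6$, \eqref{aux} bounds $VG'$ in $L^2(\Omega_T)$. In case (B) we multiply the definition of $\HH$ by $VG'$ and argue as for \eqref{ell}:
\[
 \iO\Big(\frac V\nu|Y|^2+|VG'|^2\Big)\le\iO\big((|\HH|+C)|VG'|+V|X||Y|\big).
\]
Since $\iT V|X|^2\le C$, this gives the same bound. In both cases \eqref{sing}, with $1$ in place of $\zeta$, now bounds $\QQ$ in $L^2W^{2,2}$.

\section{Approximate problems}\label{approx}

We prove Proposition \ref{P}, and then the lower bounds on the temperature. The index $n$ is fixed and omitted. In Sections \ref{reg} and \ref{del} constants may depend on it.

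\subsection{A regularized system}\label{reg}

We modify $W$ and $G\ge0$ outside $\overline\PP$ so that they belong to $C_c^2(\TS)$. We also fix a smooth compactly supported function $\chi_0(\QQ)$ equal to $1$ on $\overline\PP$. For $\vt\le0$ we put $V=0$ and $w=\vt$, and we extend $\mu,\kappa,\Gamma$ by constants. Then $\vt$ is a $C^1$, globally Lipschitz function of $(w,\QQ)$, and
\begin{equation}\label{coer}
 \kappa\nabla\vt\cdot\nabla w\ge c|\nabla w|^2-C|\nabla\QQ|^2 .
\end{equation}
Let $f^\delta$ be the Moreau--Yosida approximation of $f$, and let $[\,\cdot\,]$ denote convolution in $x$ with an even nonnegative mollifier of width $\delta$. Set
\begin{gather*}
 \vv=[\vu],\qquad\mathbb B=a(f^\delta)'+W'+VG',\qquad\HH=\Delta\QQ-\mathbb B,\\
 \TT=\chi_0\Sigma(\QQ,\HH)-\nabla\QQ\odot\nabla\QQ,\qquad\dot\QQ=\chi_0\SSS(\nabla\vv,\QQ)+\Gamma\HH .
\end{gather*}
With the initial data of Proposition \ref{P} we solve
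\begin{gather}
 \Div\vu=0,\qquad\partial_t\vu+\vv\cdot\nabla\vu+\nabla p=\Div(2\mu\ep(\vu)+[\TT])+\vg,\label{d1}\\
 \partial_t\QQ+\vv\cdot\nabla\QQ=\dot\QQ,\label{d2}\\
 \partial_tw+\vv\cdot\nabla w-\Div(\kappa\nabla\vt)=[D]+VG':\dot\QQ .\label{d3}
\end{gather}
By Korn's inequality, $\|\dot\QQ\|_2^2\le C\iO D$ with $C$ independent of $\delta$.

We use the Galerkin method, with trigonometric polynomials of degree at most $N$ for $\vu$, $\QQ$ and $w$. Local solutions exist by Peano's theorem. Test \eqref{d1} by $\vu$ and \eqref{d2} by $\QQ-\Delta\QQ$. The coupling terms cancel, and
\begin{equation}\label{gal}
 \frac12\frac d{dt}\iO\big(|\vu|^2+|\QQ|^2+|\nabla\QQ|^2\big)+\iO D=\iO\big(\dot\QQ:(\QQ-\mathbb B)+\vg\cdot\vu\big).
\end{equation}
Since $|\mathbb B|\le C_\delta(1+|\QQ|)$, this bounds $\vu$ and $\nabla\QQ$ in $L^\infty L^2\cap L^2W^{1,2}$. The right hand side of \eqref{d3} is then bounded in $L^1L^2$. Testing by $w$ and using \eqref{coer}, we get the same bound for $w$. The Galerkin solutions are thus global. The derivatives $\partial_t\vu$, $\partial_t\QQ$, $\partial_tw$ are bounded in $L^2W^{-1,2}$, $L^2L^2$ and $L^2W^{-1,2}+L^1L^2$, respectively.

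By the Aubin--Lions--Simon lemma \cite{Si}, along a subsequence $\vu,\QQ,\nabla\QQ,w$ converge strongly in $L^2(\Omega_T)$ for every $T$. So do $\vt$ and $\mathbb B$. The limit solves \eqref{d1} and \eqref{d2}, and it is regular enough to satisfy \eqref{gal}. The time integral of the right hand side of \eqref{gal} converges. By weak lower semicontinuity at time $T$, it follows that $\limsup_N\iT D_N\le\iT D$. Hence $\sqrt\mu\,\ep(\vu)$ and $\sqrt\Gamma\,\HH$ converge strongly in $L^2(\Omega_T)$, and \eqref{d3} holds in the limit as well.

Testing \eqref{d3} by $\min\{w,0\}$ shows that $w\ge0$, and thus $\vt\ge0$.

\subsection{The limit $\delta\to0$}\label{del}

Let $E^\delta$ be the energy density with $f^\delta$ in place of $f$. For fixed $\delta$ the pressure, normalized to have mean zero, is in $L^2(\Omega_T)$. We may therefore multiply \eqref{d1} by $\vu$ and \eqref{d2} by $-\HH-VG'$. Adding \eqref{d3} gives
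\begin{multline}\label{den}
 \partial_tE^\delta+\Div\big(E^\delta\vv+p\vu-(2\mu\ep(\vu)+[\TT])^t\vu-\nabla\QQ:\dot\QQ-\kappa\nabla\vt\big)\\
 =\vg\cdot\vu+([D]-D)+(\TT:\nabla\vv-[\TT]:\nabla\vu).
\end{multline}
Both brackets on the right have zero mean. Consequently
\[
 \frac d{dt}\iO(E^\delta-w)+\iO D=\iO(\vg\cdot\vu-VG':\dot\QQ).
\]

\emph{Uniform bounds.} Since $VG'$ is bounded, $D$ is bounded in $L^1(\Omega_T)$ and $\vu,\nabla\QQ$ are bounded in $L^\infty L^2$. By \eqref{d2} and \eqref{d3}, $\QQ$ is bounded in $L^\infty L^2$ and $w$ in $L^\infty L^1$. Convexity gives $\iO\Delta\QQ:(f^\delta)'\le0$, so $\Delta\QQ$ and $(f^\delta)'$ are separately bounded in $L^2(\Omega_T)$. By interpolation, $\vu$ and $\nabla\QQ$ are bounded in $L^{10/3}(\Omega_T)$ and $\QQ$ in $L^{10}(\Omega_T)$. Hence $\TT$, $p$ and $f^\delta\le(f^\delta)':\QQ$ are bounded in $L^{5/3}(\Omega_T)$.

Apply Lemma \ref{chain} to \eqref{d3} with $\Phi=(1+w)^\alpha$, $0<\alpha<1$. By \eqref{coer}, $\nabla(1+w)^{\alpha/2}$ is bounded in $L^2(\Omega_T)$. By \eqref{HS} and H\"older's inequality, $w$ and $\vt$ are bounded in $L^y(\Omega_T)$ for $y<5/3$, and their gradients for $y<5/4$.

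\emph{Convergence.} The time derivatives of $\vu,\QQ,w$ are bounded in $L^1W^{-3,2}$. Along a subsequence, $\vu,\vv,\QQ,\nabla\QQ,w,\vt$ therefore converge a.e. By maximal monotonicity, the weak limit of $(f^\delta)'(\QQ)$ belongs to $\partial f(\QQ)$. So in the limit $\QQ\in\PP$ a.e., and this weak limit is $f'(\QQ)$. Moreover $f^\delta(\QQ)$ converges a.e. to $f(\QQ)$, because $f^\delta\to f$ locally uniformly in $\PP$.

These facts suffice to pass to the limit in \eqref{d1}, in \eqref{d2} and, since $\frac35+\frac3{10}<1$, on the left of \eqref{den}. The term $[D]-D$ tends to zero against smooth test functions. The last bracket in \eqref{den}, tested by $\varphi$, equals
\[
 \iT\TT:\big(\varphi[\nabla\vu]-[\varphi\nabla\vu]\big).
\]
The commutator is $O(\delta)$ in $L^2(\Omega_T)$. After moving the derivative onto the kernel, one sees that it is bounded in $L^{10/3}(\Omega_T)$. It thus tends to zero in $L^{5/2}(\Omega_T)$. This proves \eqref{en}.

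\emph{Entropy inequality.} Put $J_\delta(\vt)=\int_\vt^\infty\frac{y|V''(y)|}{y+\delta}\,dy$ and $s^\delta=1+\log(\vt+\delta)-J_\delta G$. As a function of $(w,\QQ)$, $s^\delta$ has $w$-derivative $1/(\vt+\delta)$. Lemma \ref{chain} gives
\begin{multline*}
 \partial_ts^\delta+\Div\big(s^\delta\vv-\kappa\nabla\log(\vt+\delta)\big)\\
 \ge\frac{[D]}{\vt+\delta}+\kappa|\nabla\log(\vt+\delta)|^2+\Big(\frac{\vt V'}{\vt+\delta}-J_\delta\Big)G':\dot\QQ .
\end{multline*}
The last coefficient is bounded. Integration shows that $\log(\vt+\delta)$ is bounded in $L^\infty L^1\cap L^2W^{1,2}$, so the limit temperature is positive a.e. Since $J_\delta\to V'$ uniformly, the last term tends to zero in $L^1(\Omega_T)$, and $s^\delta\to s$ in $L^2(\Omega_T)$. By Jensen's inequality, $[D]\ge|[\sqrt{2\mu}\,\ep(\vu)]|^2+|[\sqrt\Gamma\,\HH]|^2$. Weak lower semicontinuity now yields \eqref{ent} with its initial value. Proposition \ref{P} is proved.\qed

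\subsection{Strict positivity of the temperature}\label{pos}

We prove the bounds of Theorem \ref{T2} for the solutions of Proposition \ref{P} in cases (A) and (B), uniformly in $n$. By isotropy $G'(\QQ)$ commutes with $\QQ$, so $\omega(\vu)$ does not contribute to $G':\SSS$, as observed in \cite{FRSZ}. Hence
\begin{equation}\label{GD}
 |G':\dot\QQ|^2\le4C_0D,\qquad C_0=C_0(G,\xi,\underline\mu,\overline\Gamma).
\end{equation}
We regard $\vt$ and $w$ as functions of $(s,\QQ)$. Then $\log\vt$ is Lipschitz, $w_s=\vt$ and $w_\QQ=VG'$.

\emph{Comparison with \eqref{ode}.} Suppose that the initial temperature is at least $\underline\vt$, and let $\vt_\flat$ solve \eqref{ode} with the untruncated $V$. Put $M=V-\vt V'$, and let
\[
 d=\vt_\flat+M(\vt_\flat)G-w .
\]
Where $d>0$ we have $0<\vt_\flat-\vt\le d$. Let $j(0)=0$ and $j'(d)=\min\{d_+/\epsilon,1\}$. Lemma \ref{chain}, applied to \eqref{ent} with $\Phi=-j(d)$, gives
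\[
 \frac d{dt}\iO j(d)\le\iO j''(d)\kappa\nabla\vt\cdot\nabla d+\iO j'(d)\Big(\big(M(\vt_\flat)-V(\vt)\big)G':\dot\QQ-D+\cc(\vt_\flat,\QQ)\vt_\flat'\Big).
\]
On $\{d>0\}$ we have $|M(\vt_\flat)-V(\vt)|\le V(\vt_\flat)$. The second integral is thus nonpositive, by \eqref{GD}, \eqref{ode} and $\cc\ge1$. Next, $\nabla d=-\cc\nabla\vt+(M(\vt_\flat)-M(\vt))Y$, and $M$ is Lipschitz. The first integrand is therefore at most $Cj''(d)d^2|Y|^2\le C\epsilon|Y|^2$. Since $j(d)$ vanishes initially, letting $\epsilon\to0$ gives $\vt\ge\vt_\flat$.

\emph{Proof of \eqref{low}.} By the previous step with $\underline\vt=1/n$, the entropy is bounded below on $\Omega_T$ for fixed $n$. For $l\ge0$ define
\[
 \phi_l(\vt)=(-\log\vt-l)_+,\qquad\Psi_l=\int_\vt^\infty\phi_l(y)\,\cc(y,\QQ)\frac{dy}y .
\]
Then $\frac12\phi_l^2\le\Psi_l\le C\phi_l^2$. In the variables $(s,\QQ)$,
\[
 \partial_s\Psi_l=-\phi_l,\qquad\partial_\QQ\Psi_l=\Big(\int_\vt^\infty\phi_l|V''|\,dy-\phi_lV'\Big)G',
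\]
and the bracket is bounded in modulus by $V'(0)\phi_l$. Apply Lemma \ref{chain} with $\Phi=-\Psi_l$. Using \eqref{GD} and the fact that $\vt\le1$ where $\phi_l\neq0$, we get
\[
 \frac d{dt}\iO\Psi_l+\underline\kappa\iO|\nabla\phi_l|^2\le\iO\phi_l\big(C\sqrt D-D\big)\le C\iO\phi_l .
\]
Suppose that $\|\phi_l\|_1\le N$ on some time interval. By Nash's inequality $\|\phi\|_2^{10/3}\le C\|\phi\|_1^{4/3}(\|\nabla\phi\|_2^2+\|\phi\|_1^2)$, the function $y=\iO\Psi_l$ satisfies $y'+cN^{-4/3}y^{5/3}\le C(N+N^2)$ there. At distance at least $h\le1$ from the left endpoint, therefore,
\begin{equation}\label{nash}
 \|\phi_l\|_2^2\le C\big(N^2h^{-3/2}+N^{7/5}\big).
\end{equation}

Fix $t\le T$ and $L>0$. Put $h=\min\{t,1\}$ and $l_i=L(1-2^{-i})$. Let $N_i$ be the essential supremum of $\|\phi_{l_i}\|_1$ over $(t-\frac h2(1+2^{-i}),t)$. By \eqref{basic}, $N_i\le\overline N$ for a constant $\overline N\ge1$. Since $\phi_{l_{i+1}}\le2^{i+1}L^{-1}\phi_{l_i}^2$, \eqref{nash} gives
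\[
 \frac{N_{i+1}}{\overline N}\le\frac{C\overline N}{Lh^{3/2}}\,8^i\Big(\frac{N_i}{\overline N}\Big)^{7/5}.
\]
Take $L=C_1\overline Nh^{-3/2}$ with $C_1$ large. Induction then yields $N_i\le8^{-5i/2}\overline N\to0$. Thus $\vt\ge e^{-L}$ on $(t-h/2,t)\times\Omega$, which proves \eqref{low}.

\section{Convergence to the limit system}

We restore the index and let $n\to\infty$, along subsequences chosen diagonally in $T$. Fix $\alpha$ as in Proposition \ref{key}. We take $\alpha>1/3$ in the situation of Theorem \ref{T1}(i) and $\alpha>5/6$ in that of (ii).

\subsection{The velocity and the $Q$-tensor}

By \eqref{basic} and \eqref{Lr}, $\partial_t\QQ_n$ is bounded in $L^y(\Omega_T)$ for some $y>1$, and $\partial_t\vu_n$ is bounded in $L^1W^{-3,2}$. The Aubin--Lions--Simon lemma and \eqref{Lr} give
\[
 \vu_n\to\vu\ \mbox{ in }L^r(\Omega_T),\qquad(\QQ_n,\nabla\QQ_n)\to(\QQ,\nabla\QQ)\ \mbox{ in }L^y(\Omega_T)\mbox{ for }y<2r,
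\]
and a.e. By Fatou's lemma and the lower semicontinuity of $f$, we have $f(\QQ)<\infty$ a.e. Here we use \eqref{basic} in cases (A) and (B), and \eqref{s} in case (C). Hence $\QQ\in\PP$ a.e. Since $\PP$ is open, $G_n(\QQ_n)$, $G_n'(\QQ_n)$, $a_nf(\QQ_n)$ and $a_nf'(\QQ_n)$ converge a.e. to $G(\QQ)$, $G'(\QQ)$, $af(\QQ)$ and $af'(\QQ)$.

\subsection{Strong convergence of the temperature}

Let $\ell_n=\log\vt_n\rightharpoonup\ell$ in $L^2W^{1,2}$. The left hand side of \eqref{ent} is a nonnegative measure, and its mass on $\Omega_T$ is bounded by \eqref{basic}. The entropy flux is bounded in $L^1(\Omega_T)$ by \eqref{basic} and \eqref{s}. Each spatial Fourier coefficient of $s_n$ is therefore bounded in $BV(0,T)$. Together with \eqref{s}, this shows that $s_n$ is precompact in $L^2W^{-1,2}$.

The functions $\tilde s_n=1+\ell-V_n'(e^\ell)G_n(\QQ_n)$ converge a.e. and are bounded in $L^{8/3}(\Omega_T)$. So they converge in $L^2(\Omega_T)$. Since $V_n'$ is nonincreasing,
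\[
 \iT|\ell_n-\ell|^2\le\iT(s_n-\tilde s_n)(\ell_n-\ell)\to0 .
\]
Thus $\vt_n\to\vt:=e^\ell$ a.e., and $s_n\to s$ in $L^2(\Omega_T)$. The bounds \eqref{basic} and \eqref{Lr} pass to the limit. In case (C), the bound on $V_n'G_n$ gives $f(\QQ)\in L^\infty L^1$.

\subsection{The limit system}

The sequence $a_nf'(\QQ_n)+V_n(\vt_n)G_n'(\QQ_n)$ converges a.e. and is bounded in $L^r(\Omega_T)$, with $r>1$. Hence $\HH_n$, $\sigma_n$ and $\dot\QQ_n$ converge weakly in $L^r(\Omega_T)$ to $\HH$, $\sigma$ and $\dot\QQ$, and \eqref{Q} holds with its initial condition.

The left hand side of \eqref{ent} converges, and so does its initial value. The right hand side is a sum of squares of fields that are bounded in $L^2(\Omega_T)$. Their weak limits are identified by Egorov's theorem, and \eqref{ent} follows by lower semicontinuity.

Let $\Rey$ be the weak-$*$ limit of $(\vu_n-\vu)\otimes(\vu_n-\vu)$ in the dual of $L^1(0,T;C(\Omega))$. It is positive semidefinite, and $\vu_n\otimes\vu_n$ converges to $\vu\otimes\vu+\Rey$. This gives the momentum equation. The functions $E_n-\frac12|\vu_n|^2$ are bounded below and converge a.e., so Fatou's lemma gives \eqref{glob}. We have constructed a dissipative solution.

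If $\alpha>1/3$, then $q>1$. By \eqref{Lq} and Vitali's theorem, $\vu_n\to\vu$ in $L^2(\Omega_T)$ and $E_n\to E$ in $L^1(\Omega_T)$. Thus $\Rey=0$ and the energy equality is preserved. This proves (i).

If $\alpha>5/6$, then $q>3/2$. The mean-free pressures solve $\Delta p_n=\Div\Div(\sigma_n-\vu_n\otimes\vu_n)+\Div\vg$, so they are bounded in $L^q(\Omega_T)$. Now $E_n,p_n,\sigma_n,\dot\QQ_n$ converge weakly in $L^{3/2}(\Omega_T)$, while $\vu_n$ and $\nabla\QQ_n$ converge strongly in $L^3(\Omega_T)$. By \eqref{Lq}, $\kappa(\vt_n)\nabla\vt_n\rightharpoonup\kappa(\vt)\nabla\vt$ in $L^{9/8}(\Omega_T)$. Every term in \eqref{mom} and \eqref{en} therefore passes to the limit, which proves (ii).

Assertion (iii) follows from Section \ref{sub}. The bounds of Section \ref{pos} are preserved under a.e. convergence. The proofs of Theorems \ref{T1} and \ref{T2} are complete.\qed

\end{document}
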